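\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hy}{\mathbb{H}^2}

\title[An elementary proof of the hyperbolic spectral estimate]{An elementary proof of the spectral estimate on the hyperbolic half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rouveyrol proved that spectral estimates for the Laplacian on the hyperbolic half-plane hold from a set if and only if that set is thick. We give a short, self-contained proof of his theorem. A function with bounded spectrum is written as a Berezin transform, whose kernel is rational along the diameters of the Poincar\'e disc, and one application of the residue theorem then replaces the elliptic propagation of smallness used in earlier proofs. The argument also gives a constant of Kovrijkine type, polynomial in the thickness parameter.
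\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Assumption and main result}

Let $\Hy=\{(x,y)\in\mathbb{R}^2,\ y>0\}$ carry the metric $g=y^{-2}(dx^2+dy^2)$, with volume $d\vol_g=y^{-2}dx\,dy$ and Laplace--Beltrami operator $\Delta_g=y^2(\partial_x^2+\partial_y^2)$. Since the metric is complete, $-\Delta_g$ is essentially self-adjoint on $C_c^\infty(\Hy)\subset L^2(\Hy)=L^2(\Hy,d\vol_g)$, see \cite{Str83}. Its closure is non-negative, and for $\Lambda\ge0$ we consider the spectral projector
\[
\Pi_\Lambda=\mathbf{1}_{[0,\Lambda]}\big(\sqrt{-\Delta_g}\big).
\]
The question is from which sets $\omega$ the norm of a function in $\Ran\Pi_\Lambda$ can be recovered. Writing $B_R(z)$ for the geodesic ball of center $z$ and radius $R$, the relevant condition is the following one, known as \emph{thickness}.

\begin{assumption}\label{ass:thick}
There are $\delta,R>0$ such that $\vol_g(\omega\cap B_R(z))\ge\delta$ for all $z\in\Hy$.
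\end{assumption}

The equivalence below is the main theorem of \cite{Rou24}. This note gives a new proof of it, which produces the explicit bound \eqref{eq:explicit} along the way.

\begin{theorem}\label{thm:main}
For a Borel set $\omega\subset\Hy$, the following are equivalent:
\begin{enumerate}
\item $\omega$ satisfies Assumption \ref{ass:thick};
\item there is $C>0$ such that, for all $\Lambda\ge\frac14$ and $u\in L^2(\Hy)$,
\begin{equation}\label{eq:spec}
\|\Pi_\Lambda u\|_{L^2(\Hy)}\le Ce^{C\Lambda}\|\Pi_\Lambda u\|_{L^2(\omega)}.
\end{equation}
\end{enumerate}
Under \textup{(1)}, $C$ can be taken to depend only on $\delta$ and $R$. More precisely, there is $K>0$, depending only on $R$, such that for all $\Lambda\ge0$ and $u\in L^2(\Hy)$,
\begin{equation}\label{eq:explicit}
\|\Pi_\Lambda u\|_{L^2(\Hy)}\le\Big(\frac K\delta\Big)^{K(1+\Lambda)}\|\Pi_\Lambda u\|_{L^2(\omega)}.
\end{equation}
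\end{theorem}

\subsection{Some bibliography on the theorem and on the tools}

The Euclidean model for Theorem \ref{thm:main} is the theorem of Logvinenko and Sereda \cite{LS74}, for which \cite{HJ94} is a general reference. Kovrijkine \cite{Kov01} found the form of the constant that \eqref{eq:explicit} reproduces. In the flat case, thickness also characterizes the sets from which the heat equation is observable \cite{EV18,WWZZ19}.

Rouveyrol's proof \cite{Rou24} follows Jerison--Lebeau \cite{JL99} and Burq--Moyano \cite{BM21,BM23}. He extends $\Pi_\Lambda u$ to a harmonic function of one more variable, covers $\Hy$ by rescaled rectangles, and applies in each of them elliptic regularity and the propagation of smallness theorem of Logunov and Malinnikova \cite[Theorem 5.1]{LM18}. His converse goes through observability of the heat equation and Gaussian bounds on the heat kernel. The theorem was then extended to surfaces with hyperbolic ends by Deleporte and Rouveyrol \cite{DR24}, and to manifolds of bounded sectional curvature by Deleporte, Lagac\'e and Rouveyrol \cite{DLR26}. These three papers contain all the earlier proofs we know of, and each relies on \cite{LM18}. The last two cover variable curvature, which our argument does not.

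The tools used here are classical. The product formula for the Berezin transform in terms of the Laplacian is due to Berezin \cite{Ber75}; see also \cite{Eng95}, and \cite[Section 3]{CL10} for the recursion from which we rederive it. Using polar coordinates to find a ray on which a measurable set is large is a device found in \cite{Kov01} and in the work of Vessella \cite{Ves99} and Apraiz--Escauriaza \cite{AE13} on real-analytic functions. Lemma \ref{lem:interp} is a variant of the interpolation at well-separated points used in \cite{AE13}, with a Blaschke product in place of the nodal polynomial, as in \cite{Wal35}. Passing from a supremum to an $L^2$ norm through a sublevel set is also standard, and a version of it is used in \cite{BM21,Rou24}. Our proof of necessity is the usual Euclidean one (see \cite{HJ94}), with isometries in place of translations.

What we believe to be new is the use of the Berezin transform to prove a spectral estimate. Its kernel displays the holomorphic extension of $\Pi_\Lambda u$ along a whole geodesic at once, with a pointwise majorant that is bounded in $L^2$. As a result, the proof needs no covering, no chain of balls, no elliptic estimate and no propagation of smallness theorem.

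\subsection{Scheme of the proof}

We write $f=\Pi_\Lambda u$ as $f=Tv$, where $T$ is the Berezin transform and $\|v\|\le e^{\pi\Lambda}\|f\|$. For each point $z$, thickness provides a geodesic ray from $z$ along which $f$ is controlled by $\|f\|_{L^2(\omega\cap B_R(z))}$ on a set of length bounded below. Interpolating at $n$ points of this set recovers $f(z)$ up to an error which is exponentially small in $n$ and proportional to $T|v|(z)$. We integrate over $z$ and take $n$ of order $1+\Lambda$ to absorb the error.

This is carried out in Subsection \ref{sec:sufficient}, using two lemmas that are proved in Subsection \ref{sec:lemmas}. Subsection \ref{sec:necessary} treats the converse.

We close the introduction with the notation. The Cayley transform identifies $\Hy$ isometrically with the unit disc $\D\subset\mathbb{C}$, where we work from now on. In this model, with $z=x+iy$,
\[
d\vol_g=\frac{4\,dx\,dy}{(1-|z|^2)^2},\qquad
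\Delta_g=\frac{(1-|z|^2)^2}{4}(\partial_x^2+\partial_y^2),\qquad
B_R(0)=\{|z|<\tanh(R/2)\}.
\]
The M\"obius automorphisms of $\D$ are isometries and act transitively. Composition with one of them is unitary on $L^2$ and commutes with $\Delta_g$, hence with $\Pi_\Lambda$. They also leave invariant the symmetric kernel
\[
p(z,w)=1-\Big|\frac{z-w}{1-z\bar w}\Big|^2=\frac{(1-|z|^2)(1-|w|^2)}{(1-z\bar w)(1-\bar zw)}.
\]
All $L^2$ norms refer to $d\vol_g$, and $\|\cdot\|$ is the norm over the whole disc. The Lebesgue measure of $E\subset\mathbb{R}$ is denoted by $|E|$.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Proof of the spectral estimate}\label{sec:sufficient}

The Berezin transform of $v\in L^2$ is the continuous function
\[
Tv(z)=\frac1{4\pi}\int_\D p(z,w)^2\,v(w)\,d\vol_g(w).
\]
The integral converges absolutely for every $z$, because $p(z,\cdot)^2\in L^2$. We need the two following facts, whose proofs are given in the next subsection.

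\begin{lemma}\label{lem:berezin}
The operator $T$ is a contraction of $L^2$. Every $f\in\Ran\Pi_\Lambda$ can be written $f=Tv$ with $\|v\|\le e^{\pi\Lambda}\|f\|$.
\end{lemma}

\begin{lemma}\label{lem:interp}
Let $0<\rho<1$, and let $G$ be holomorphic near $\overline\D$. Suppose that $|G|\le M$ on $\overline\D$, and that $|G|\le m$ on a measurable set $E\subset(0,\rho)$ with $|E|\ge\varepsilon>0$. Then, for every integer $n\ge1$,
\[
|G(0)|\le\rho^nM+(6/\varepsilon)^n\,m.
\]
\end{lemma}

Let $\omega$ satisfy Assumption \ref{ass:thick}, let $f=\Pi_\Lambda u$, and write $f=Tv$ as in Lemma \ref{lem:berezin}. We use three constants that depend only on $R$:
\[
\rho=\sqrt{\tanh(R/2)},\qquad A=\frac4{(1-\rho)^4},\qquad V=\vol_g(B_R(0)).
\]

\medskip
\noindent\emph{Step 1: choice of a ray.} Set $m=(2/\delta)^{1/2}\|f\|_{L^2(\omega\cap B_R(0))}$. By Chebyshev's inequality, the part of $\omega\cap B_R(0)$ where $|f|>m$ has volume at most $\delta/2$. Hence $|f|\le m$ on a subset of $B_R(0)$ of volume at least $\delta/2$. In the coordinates $\rho te^{i\theta}$, the ball $B_R(0)$ is given by $0\le t<\rho$, and
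\[
d\vol_g=\frac{4\rho^2t}{(1-\rho^2t^2)^2}\,dt\,d\theta\le A\,dt\,d\theta
\]
there. By Fubini's theorem, there is an angle $\theta$ for which
\[
E=\{t\in(0,\rho),\ |f(\rho te^{i\theta})|\le m\}\quad\text{satisfies}\quad |E|\ge\varepsilon:=\frac\delta{4\pi A}.
\]

\medskip
\noindent\emph{Step 2: extension along the ray.} For real $t\in(-1,1)$, the identity $f=Tv$ says that $f(\rho te^{i\theta})$ equals
\[
G(t)=\frac1{4\pi}\int_\D\left(\frac{(1-\rho^2t^2)(1-|w|^2)}{(1-\rho te^{i\theta}\bar w)(1-\rho te^{-i\theta}w)}\right)^2v(w)\,d\vol_g(w).
\]
This formula defines a holomorphic function of $t$ in the disc $|t|<1/\rho$. For $|t|\le1$, we have $|1-\rho^2t^2|\le2$, and both factors in the denominator have modulus at least $1-\rho$. Since $1-|w|^2=p(0,w)$, it follows that $|G|\le A\,T|v|(0)$ on $\overline\D$. Lemma \ref{lem:interp} now gives, at the point $z=0$ and for every $n\ge1$,
\begin{equation}\label{eq:pointwise}
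|f(z)|\le A\rho^n\,T|v|(z)+\Big(\frac{24\pi A}\delta\Big)^n\Big(\frac2\delta\Big)^{1/2}\|f\|_{L^2(\omega\cap B_R(z))}.
\end{equation}
The same inequality holds at every $z\in\D$. Indeed, let $\phi$ be a M\"obius automorphism with $\phi(0)=z$. As $T$ commutes with composition by $\phi$, we can apply the case $z=0$ to $f\circ\phi$, $v\circ\phi$ and $\phi^{-1}(\omega)$.

\medskip
\noindent\emph{Step 3: integration.} We take the $L^2$ norm of \eqref{eq:pointwise} in $z$. By Lemma \ref{lem:berezin} and Fubini's theorem,
\[
\big\|T|v|\big\|\le e^{\pi\Lambda}\|f\|,\qquad\int_\D\|f\|^2_{L^2(\omega\cap B_R(z))}\,d\vol_g(z)=V\|f\|^2_{L^2(\omega)}.
\]
Therefore
\[
\|f\|\le A\rho^ne^{\pi\Lambda}\|f\|+\Big(\frac{24\pi A}\delta\Big)^n\Big(\frac{2V}\delta\Big)^{1/2}\|f\|_{L^2(\omega)}.
\]
For $n=\lceil(\pi\Lambda+\log(2A))/\log(1/\rho)\rceil$, the first term on the right is at most $\frac12\|f\|$, so that
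\[
\|f\|\le\Big(\frac{24\pi A}\delta\Big)^n\Big(\frac{8V}\delta\Big)^{1/2}\|f\|_{L^2(\omega)}.
\]
Choose $K\ge\max(24\pi A,8V)$, depending only on $R$, such that $n+1\le K(1+\Lambda)$ for all $\Lambda\ge0$. Since $\delta\le V\le K$, we obtain \eqref{eq:explicit}, and hence \eqref{eq:spec} with $C=(K/\delta)^K$.

\subsection{Proof of Lemmas \ref{lem:berezin} and \ref{lem:interp}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:berezin}]
For integers $k\ge2$, let $T_k$ be the integral operator with kernel $b_k=\frac{k-1}{4\pi}p^k$, so that $T=T_2$. In polar coordinates,
\[
\int_{|w|\ge s}b_k(0,w)\,d\vol_g(w)=(1-s^2)^{k-1},\qquad0\le s<1.
\]
By invariance, each $b_k(z,\cdot)$ is thus a probability density, which concentrates at $z$ as $k\to\infty$, uniformly in $z$. Since $b_k$ is symmetric, the Cauchy--Schwarz inequality shows that $T_k$ is a contraction of $L^2$. Moreover $T_k\varphi\to\varphi$ uniformly for $\varphi\in C_c(\D)$. By density, $T_kf\to f$ weakly in $L^2$ for every $f\in L^2$.

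Next, direct differentiation gives
\[
\Delta_g(1-|w|^2)^k=k(k-1)(1-|w|^2)^k-k^2(1-|w|^2)^{k+1}.
\]
This means that $\Delta_gb_k(z,\cdot)=k(k-1)(b_k-b_{k+1})(z,\cdot)$ for $z=0$, hence for all $z$ by invariance. Integrating by parts, we find
\[
T_{k+1}\varphi=T_k\Big(1-\frac{\Delta_g}{k(k-1)}\Big)\varphi
\]
for $\varphi\in C_c^\infty(\D)$. As $C_c^\infty(\D)$ is a core, the identity extends to the domain of $\Delta_g$. That domain contains $\Ran\Pi_\Lambda$, which is stable under $\Delta_g$. For $f\in\Ran\Pi_\Lambda$, we can therefore iterate:
\begin{equation}\label{eq:product}
T_{N+1}f=T\,Q_N\big(\sqrt{-\Delta_g}\big)f,\qquad Q_N(\lambda)=\prod_{k=2}^N\Big(1+\frac{\lambda^2}{k(k-1)}\Big).
\end{equation}
On $[0,\Lambda]$, the products $Q_N$ converge uniformly to a function $Q$ which satisfies
\[
1\le Q(\lambda)\le\prod_{j\ge1}\Big(1+\frac{\lambda^2}{j^2}\Big)=\frac{\sinh(\pi\lambda)}{\pi\lambda}\le e^{\pi\Lambda}.
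\]
By the spectral theorem, $Q_N(\sqrt{-\Delta_g})f$ converges in $L^2$ to $v=Q(\sqrt{-\Delta_g})f$, and $\|v\|\le e^{\pi\Lambda}\|f\|$. Letting $N\to\infty$ in \eqref{eq:product} gives $f=Tv$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:interp}]
Let $h=\varepsilon/n$. Since $\int_0^h\#\big(E\cap(s+h\mathbb{Z})\big)\,ds=|E|\ge nh$, some progression $s+h\mathbb{Z}$ contains $n$ points $t_1<\dots<t_n$ of $E$. They satisfy $|t_j-t_l|\ge|j-l|\,h$. The Blaschke product
\[
\beta(t)=\prod_{l=1}^n\frac{t_l-t}{1-t_lt}
\]
has modulus one on the unit circle, and $\beta(0)=t_1\cdots t_n$. By the residue theorem,
\[
G(0)=\frac{\beta(0)}{2\pi i}\int_{|t|=1}\frac{G(t)}{t\,\beta(t)}\,dt-\sum_{j=1}^n\frac{\beta(0)}{t_j}\,\frac{G(t_j)}{\beta'(t_j)}.
\]
The first term has modulus at most $\rho^nM$. In the sum, we have $0<\beta(0)/t_j\le1$ and
\[
|\beta'(t_j)|=\frac1{1-t_j^2}\prod_{l\ne j}\frac{|t_l-t_j|}{1-t_lt_j}\ge h^{n-1}(j-1)!\,(n-j)!.
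\]
By the binomial formula, the modulus of the sum is at most
\[
m\,\frac{(2/h)^{n-1}}{(n-1)!}=m\Big(\frac2\varepsilon\Big)^{n-1}\frac{n^n}{n!}\le m\Big(\frac6\varepsilon\Big)^n,
\]
where we used $n^n/n!\le e^n$ and $\varepsilon<1$.
\end{proof}

\subsection{Necessary condition}\label{sec:necessary}

Suppose that \eqref{eq:spec} holds. Since $\Pi_\Lambda$ tends strongly to the identity, we can fix $\Lambda\ge\frac14$ and $f\in\Ran\Pi_\Lambda$ with $\|f\|=1$. Set $\eta=(Ce^{C\Lambda})^{-2}$. As $|f|^2$ is integrable, there are $R,\delta>0$ such that
\[
\int_{\D\setminus B_R(0)}|f|^2\,d\vol_g<\frac\eta2,\qquad\text{and}\qquad\int_S|f|^2\,d\vol_g<\frac\eta2\quad\text{whenever }\vol_g(S)<\delta.
\]
Given $z\in\D$, let $\phi$ be a M\"obius automorphism with $\phi(z)=0$. Then $f\circ\phi$ is again a unit vector of $\Ran\Pi_\Lambda$, and \eqref{eq:spec} yields
\[
\eta\le\int_\omega|f\circ\phi|^2\,d\vol_g=\int_{\phi(\omega)}|f|^2\,d\vol_g<\frac\eta2+\int_{\phi(\omega)\cap B_R(0)}|f|^2\,d\vol_g.
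\]
The last integral exceeds $\eta/2$, so $\vol_g(\omega\cap B_R(z))=\vol_g(\phi(\omega)\cap B_R(0))\ge\delta$. This is Assumption \ref{ass:thick}, and Theorem \ref{thm:main} is proved. \qed

\end{document}
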